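# The Ricci spectrum of Zeitlin's model on the sphere: a closed formula and the sign change at N/e

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichtenfelz, Modin and Preston expressed the Ricci eigenvalues $r_\ell(N)$ of the Zeitlin metric on $SU(N)$ as double sums of squared Wigner $6j$ symbols. We evaluate these sums in elementary terms for all $\ell$ and $N$. We deduce that $r_\ell(N)/(N^2-1)$ decreases strictly in $N$ to the limit they conjectured, and we find the exact rate. We determine the sign of every eigenvalue, with at most one exception for each $N$. The sign changes at $\ell\approx N/e$, rather than at the value $N/3$ suggested by numerical experiments. We also give an asymptotic formula that is uniform in $\ell$, and show that the scalar curvature is exactly $(N^2-1)^2/4$.

## 1. Known and new results

Throughout, $N\ge2$, $\gamma$ is Euler's constant, and
$$s=\tfrac{N-1}2,\quad d_j=2j+1,\quad \lambda_j=j(j+1),\quad H_j=\sum_{i=1}^j\frac1i,\quad W_{jk\ell}=\begin{Bmatrix}j&k&\ell\\ s&s&s\end{Bmatrix}.$$

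Zeitlin's model [Z] approximates ideal hydrodynamics on $S^2$ by the geodesic flow of a right-invariant metric on $SU(N)$. Write $\mathfrak{su}(N)=V_1\oplus\dots\oplus V_{N-1}$, where $V_\ell$ is the irreducible $\mathfrak{so}(3)$-module of dimension $d_\ell$. The summands are orthogonal, and the metric on $V_\ell$ is $\frac{\lambda_\ell}{N}\operatorname{Tr}(u^\dagger v)$. As in [LMP], curvature is computed with the commutator scaled by $\frac12\sqrt{N^2-1}$.

### Previous results

The main theorem of Lichtenfelz, Modin and Preston [LMP, Theorem 1] states that the Ricci tensor is block diagonal and equals $r_\ell(N)$ times the metric on $V_\ell$. The averaged eigenvalue $\tilde r_\ell=r_\ell/(N^2-1)$ is $\tilde r_\ell^+-\tilde r_\ell^-$, where
$$\tilde r_\ell^+=\frac N4\sum_{\substack{1\le j,k<N\\ j+k+\ell\text{ odd}}}\frac{\lambda_\ell}{\lambda_j\lambda_k}\,d_jd_kW_{jk\ell}^2,\qquad
\tilde r_\ell^-=\frac N4\sum_{\substack{1\le j,k<N\\ j+k+\ell\text{ odd}}}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k\lambda_\ell}\,d_jd_kW_{jk\ell}^2. \tag{1}$$
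They prove that $r_1>0$. Their results on large $N$ are conditional or numerical:

* They conjecture four $6j$ identities (their Conjecture 1). Assuming these, they obtain $\tilde r_\ell^-=(H_\ell-1)/2$ and $\tilde r_\ell^+\le H_\ell+(2\ell+1)/4$.
* They conjecture that $\tilde r_\ell(N)\to-(H_\ell-1)/2$ for each fixed $\ell\geq 2$ (their Conjecture 2).
* Their computations suggest that $r_\ell$ changes sign near $\ell=N/3$.

Ishida and Suri [IS] treat the analogous problem on the torus, and report concurrent work on the torus by Lichtenfelz, Raad and Valletta. I know of no stronger results for the sphere than those of [LMP].

### New results

For $0\le\ell\le N-1$ put $\rho_\ell=\prod_{i=1}^\ell\frac{N-i}{N+i}$ and
$$p_\ell=\frac1{\rho_\ell}\Big(H_N-\sum_{k=1}^\ell\frac{\rho_k+\rho_{k-1}}k\Big),\qquad
q_\ell=\rho_\ell\Big(H_{N-1}-\sum_{k=1}^\ell\frac{\rho_k^{-1}+\rho_{k-1}^{-1}}k\Big).$$
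Equivalently, $p_0=H_N$, $q_0=H_{N-1}$, and
$$(N-\ell)p_\ell=(N+\ell)p_{\ell-1}-\frac{2N}\ell,\qquad (N+\ell)q_\ell=(N-\ell)q_{\ell-1}-\frac{2N}\ell. \tag{2}$$

**Theorem 1 (closed formula).** For $1\le\ell<N$ we have $\tilde r_\ell^-=(H_\ell-1)/2$ and
$$4\,\tilde r_\ell(N)=2+2H_\ell-H_N-H_{N-1}+p_\ell+q_\ell. \tag{3}$$
The scalar curvature is $\sum_{\ell}d_\ell r_\ell(N)=(N^2-1)^2/4$.

**Theorem 2 (monotone convergence).** For each $\ell\ge1$, the sequence $\tilde r_\ell(N)$, $N>\ell$, is strictly decreasing, and
$$\tilde r_\ell(N)=-\frac{H_\ell-1}2+\frac{\lambda_\ell^2\log N}{4N^2}+O_\ell(N^{-2}).$$

**Theorem 3 (sign).** Let $2\le\ell<N$. Then
$$r_\ell(N)<0\quad\text{if}\quad\ell+\frac12\le\frac Ne,\qquad\qquad r_\ell(N)>0\quad\text{if}\quad\ell+\frac12\ge\frac Ne+\min\Big(1,\frac{36}N\Big).$$

Thus for $N\ge7$ the negative blocks are exactly $V_2,\dots,V_{\ell_N}$, where $\ell_N$ is $\lfloor N/e-\frac12\rfloor$ or the next integer. The second case requires the fractional part of $N/e-\frac12$ to exceed $1-36/N$. By equidistribution, such $N$ have density zero.

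**Theorem 4 (uniform asymptotics).** Let
$$\Phi(t)=\int_0^\infty\frac{1-\cos ty}{y(1+y^2)}\,dy .$$
Then, with an absolute implied constant, for all $1\le\ell<N$,
$$\tilde r_\ell(N)=\frac12\Big(1-H_\ell+\Phi\Big(\frac{\lambda_\ell}N\Big)\Big)+O\Big(\frac1N\Big).$$

**Corollary 5.** Let $N\to\infty$.

1. For $\ell=\ell(N)$, we have $\tilde r_\ell+(H_\ell-1)/2\to0$ if and only if $\ell=o(\sqrt N)$.
2. If $\ell/N\to x\in(0,1]$, then $\tilde r_\ell\to\frac12(1+\log x)$.
3. The distribution of the $\tilde r_\ell$, counted with multiplicity, converges to the law of $\frac12-\frac14\xi$, where $\xi$ is exponential with mean $1$. The proportion of negative eigenvalues tends to $e^{-2}$.
4. We have $\min_\ell\tilde r_\ell=-\frac14\log N+c_*+O(1/N)$, where $2c_*=1-\gamma+\min_{t>0}\big(\Phi(t)-\frac12\log t\big)$.

Theorem 2 contains Conjecture 2 of [LMP], and their Conjecture 1 is proved along the way (Proposition 6). The main new step is the exact evaluation of $\tilde r_\ell^+$ in Section 4. Neither conjecture predicts this value, and Theorems 2–4 rest on it.

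## 2. The Racah transform

Let $I=\{0,\dots,N-1\}$. For $\ell,x\in I$ set
$$R_\ell(x)=(-1)^{N-1+\ell+x}N\begin{Bmatrix}s&s&x\\ s&s&\ell\end{Bmatrix}
=\sum_{n=0}^{\ell}\frac{(-\ell)_n(\ell+1)_n(-x)_n(x+1)_n}{n!^2\,(1-N)_n(1+N)_n}, \tag{4}$$
where $(a)_n$ is the rising factorial. This is the Racah polynomial with parameters $(0,0,-N,N)$ in the notation of [KLS, §9.2]. It has degree $\ell$ in $\lambda_x$, and
$$R_\ell(x)=R_x(\ell),\qquad R_0=1,\qquad R_1(x)=1-\frac{2\lambda_x}{N^2-1}.$$

For functions on $I$ define
$$\langle f_1,f_2\rangle=\frac1{N^2}\sum_{x\in I}d_xf_1(x)f_2(x),\qquad \nabla f(x)=f(x)-f(x-1),$$
$$\mathcal Lf(x)=\frac{a_x\nabla f(x)-a_{x+1}\nabla f(x+1)}{d_x},\qquad a_x=\frac{x(N^2-x^2)}2 .$$
Since $a_0=a_N=0$, only values on $I$ occur. Put $\sigma(x)=(-1)^{N-1-x}N$. We use four classical identities:
$$\langle R_k,R_\ell\rangle=\delta_{k\ell}/d_\ell, \tag{5}$$
$$\langle\sigma R_k,R_\ell\rangle=(-1)^{k+\ell}R_\ell(k), \tag{6}$$
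$$R_jR_k=N\sum_{\ell\in I}d_\ell W_{jk\ell}^2R_\ell\quad\text{on } I, \tag{7}$$
$$\mathcal LR_\ell=\lambda_\ell R_\ell. \tag{8}$$
The first three are special cases of $6j$ orthogonality, Racah's sum rule and the Biedenharn–Elliott identity [VMK, Chapter 9]. The last is the Racah difference equation [KLS, §9.2].

Write $\hat f(\ell)=\langle f,R_\ell\rangle$. Then $f=\sum_\ell d_\ell\hat f(\ell)R_\ell$, $\ \langle f_1,f_2\rangle=\sum_\ell d_\ell\hat f_1(\ell)\hat f_2(\ell)$, and $\widehat{\mathcal Lf}(\ell)=\lambda_\ell\hat f(\ell)$. By (7),
$$\widehat{f_1f_2}(\ell)=N\sum_{j,k\in I}d_jd_kW_{jk\ell}^2\,\hat f_1(j)\hat f_2(k). \tag{9}$$
By (6), $\hat\sigma(\ell)=(-1)^\ell$. The function $\delta=N^2\mathbf 1_{\{0\}}$ has $\hat\delta=1$.

The definition of $\mathcal L$ gives $\langle\mathcal Lf_1,f_2\rangle=N^{-2}\sum_{x=1}^{N-1}a_x\nabla f_1(x)\nabla f_2(x)$ and the product rule
$$\langle\mathcal L(f_1f_2),v\rangle=\langle f_1\mathcal Lf_2+f_2\mathcal Lf_1,v\rangle-\frac1{N^2}\sum_{x=1}^{N-1}a_x\nabla f_1(x)\nabla f_2(x)\big(v(x)+v(x-1)\big). \tag{10}$$

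Our main tools are the two Green functions
$$h=\sum_{k=1}^{N-1}\frac{d_k}{\lambda_k}R_k,\qquad g=\sum_{k=1}^{N-1}(-1)^k\frac{d_k}{\lambda_k}R_k .$$
They satisfy $\mathcal Lh=\delta-1$ and $\mathcal Lg=\sigma-1$. For any $f$ we have $\sum_{i<x}d_i\mathcal Lf(i)=-a_x\nabla f(x)$. Hence, for $1\le x<N$,
$$-a_x\nabla h(x)=N^2-x^2,\qquad -a_x\nabla g(x)=y_x(N-y_x),\qquad\text{where } y_x=(-1)^{N-x}x. \tag{11}$$
In particular $\nabla h(x)=-2/x$. Since $d_k/\lambda_k=\frac1k+\frac1{k+1}$, we get
$$h(x)=h(0)-2H_x,\qquad h(0)=H_N+H_{N-1}-1. \tag{12}$$

## 3. The negative part and the scalar curvature

The following identities are Conjecture 1 of [LMP], rewritten using (4). The large-$N$ form of (c) appears in the one-loop computation on the fuzzy sphere by Chu, Madore and Steinacker [CMS].

**Proposition 6.** For $1\le j,\ell<N$, with sums over $1\le k<N$:

(a) $N\sum_k d_k\lambda_kW_{jk\ell}^2=\lambda_j+\lambda_\ell-\dfrac{2\lambda_j\lambda_\ell}{N^2-1}$;

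(b) $N\sum_k(-1)^{j+k+\ell}d_k\lambda_kW_{jk\ell}^2=(\lambda_j+\lambda_\ell)R_\ell(j)$;

(c) $\sum_k\dfrac{d_k}{\lambda_k}\big(1-R_k(\ell)\big)=2H_\ell$;

(d) $N\sum_k\dfrac{d_k}{\lambda_k}W_{jk\ell}^2=\dfrac1{|\lambda_j-\lambda_\ell|}$ if $j\ne\ell$.

*Proof.* Let $f=R_jR_\ell$, so that $\hat f(k)=NW_{jk\ell}^2$.

(a) The left side is $\mathcal Lf(0)=a_1\big(1-R_1(j)R_1(\ell)\big)$. Now use the formula for $R_1$.

(b) The left side is $(-1)^{j+\ell}\langle\mathcal Lf,\sigma\rangle$. Since $\sigma(x)+\sigma(x-1)=0$, (10) gives $\langle\mathcal Lf,\sigma\rangle=(\lambda_j+\lambda_\ell)\langle f,\sigma\rangle$. Now use (6).

(c) This is (12).

(d) Assume $j>\ell$. The left side is $\langle h,f\rangle$. Summation by parts and (11) give
$$\begin{aligned}(\lambda_j-\lambda_\ell)\langle h,f\rangle&=\langle\mathcal LR_j,hR_\ell\rangle-\langle\mathcal LR_\ell,hR_j\rangle\\
&=\frac1{N^2}\sum_{x=1}^{N-1}(N^2-x^2)\big(R_j(x-1)R_\ell(x)-R_j(x)R_\ell(x-1)\big)\\
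&=1+\frac1{N^2}\sum_{x\in I}R_j(x)G(x),\end{aligned}$$
where
$$G(x)=\big(N^2-(x+1)^2\big)R_\ell(x+1)-(N^2-x^2)R_\ell(x-1).$$
Here $R_\ell$ is regarded as a polynomial, so $R_\ell(-1)=R_\ell(0)=1$. The polynomial $G$ has degree at most $2\ell+1$ and changes sign under $x\mapsto-1-x$. Hence $G(x)/d_x$ is a polynomial of degree at most $\ell$ in $\lambda_x$. It is orthogonal to $R_j$, so the last sum vanishes. ∎

**The negative part.** Put $\mu_{jk\ell}=N\big(1-(-1)^{j+k+\ell}\big)W_{jk\ell}^2$. This is symmetric in its indices. By the triangle condition it vanishes if any index is $0$. Evaluating (7) at $0$, and pairing (7) with $\sigma$, gives
$$\sum_kd_k\mu_{jk\ell}=1-R_\ell(j). \tag{13}$$
Using the symmetry in $j,k$, then (a), (b) and (13), and finally (c), we find
$$8\lambda_\ell\tilde r_\ell^-=2\sum_{j\ge1}\frac{d_j}{\lambda_j}\sum_kd_k\mu_{jk\ell}(\lambda_k-\lambda_j)
=2\lambda_\ell\sum_{j\ge1}\frac{d_j}{\lambda_j}\Big(1-R_\ell(j)-\frac{2\lambda_j}{N^2-1}\Big)=4\lambda_\ell(H_\ell-1).$$
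So $\tilde r_\ell^-=(H_\ell-1)/2$, as in the conditional computation of [LMP].

**The scalar curvature.** With all indices in $\{1,\dots,N-1\}$, let
$$\Sigma^\pm=\sum_\ell d_\ell\tilde r_\ell^\pm,\qquad \Sigma^0=\frac18\sum_{j,k,\ell}\frac{d_jd_kd_\ell\,\mu_{jk\ell}}{\lambda_\ell}.$$
Expanding the square in (1) and permuting indices gives $\Sigma^-=2\Sigma^+-2\Sigma^0$. By (13) and (5), $\Sigma^0=N^2h(0)/8$. Also $\sum_\ell d_\ell H_\ell=\sum_{k=1}^{N-1}(N^2-k^2)/k$. Therefore
$$\begin{aligned}\Sigma^+-\Sigma^-=\Sigma^0-\tfrac12\Sigma^-
&=\frac{N^2}8\Big(2H_{N-1}+\frac1N-1\Big)-\frac14\Big(N^2H_{N-1}-\frac{N(N-1)}2-(N^2-1)\Big)\\&=\frac{N^2-1}4 .\end{aligned}$$
Multiplying by $N^2-1$ gives the scalar curvature stated in Theorem 1.

## 4. The positive part

To finish the proof of Theorem 1 we must show that
$$4\tilde r_\ell^+=4H_\ell-H_N-H_{N-1}+p_\ell+q_\ell\qquad(1\le\ell<N). \tag{14}$$

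**Step 1: reduction to a single sum.** By (1) and (9),
$$8\tilde r_\ell^+=\langle\mathcal L(h^2),R_\ell\rangle-(-1)^\ell\langle\mathcal L(g^2),R_\ell\rangle .$$
We apply (10) to both terms.

For the first term, $\langle h\mathcal Lh,R_\ell\rangle=h(0)-1/\lambda_\ell$ and $a_x(\nabla h(x))^2=2(N^2-x^2)/x$. Collecting the coefficient of each $R_\ell(x)$ gives
$$\frac1{N^2}\sum_{x=1}^{N-1}\frac{N^2-x^2}{x}\big(R_\ell(x)+R_\ell(x-1)\big)=1+\sum_{x=1}^{N-1}\frac{d_x}{\lambda_x}R_\ell(x)-\langle1,R_\ell\rangle=1+h(\ell).$$
Thus
$$\langle\mathcal L(h^2),R_\ell\rangle=2h(0)-2/\lambda_\ell-2-2h(\ell).$$

For the second term, (6) gives $(-1)^\ell\langle g\mathcal Lg,R_\ell\rangle=h(\ell)-1/\lambda_\ell$. Put $b_x=(N-y_x)^2$. By (11),
$$w_x:=\tfrac12a_x(\nabla g(x))^2=\frac{x\,b_x}{N^2-x^2}\qquad(1\le x<N).$$
For $\ell\in I$ define
$$\phi_\ell(x)=\tfrac{(-1)^\ell}2\big(R_\ell(x)+R_\ell(x-1)\big),\qquad\psi_\ell(x)=\tfrac{(-1)^\ell}2\nabla R_\ell(x),$$
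and, with sums over $1\le x<N$,
$$X_\ell=\frac1{N^2}\sum_xw_x\phi_\ell(x),\qquad Y_\ell=\frac1{N^3}\sum_xxw_x\psi_\ell(x),\qquad Z_\ell=\frac1{N^2}\sum_xb_x\psi_\ell(x).$$
For $\ell\geq1$, (10) gives $(-1)^\ell\langle\mathcal L(g^2),R_\ell\rangle=2h(\ell)-2/\lambda_\ell-4X_\ell$. Subtracting and using (12),
$$4\tilde r_\ell^+=4H_\ell-H_N-H_{N-1}+2X_\ell. \tag{15}$$

**Step 2: two contiguous relations.** For $1\le\ell,x<N$ we claim that
$$\ell(\phi_\ell+\phi_{\ell-1})=x(\psi_\ell-\psi_{\ell-1}),\qquad
\ell x(\phi_\ell-\phi_{\ell-1})=(\ell^2+x^2-N^2)(\psi_\ell+\psi_{\ell-1}). \tag{16}$$
To see this, let
$$\tau_n=(-1)^\ell\frac{(-\ell)_n(\ell)_n(-x)_n(x)_n}{n!^2(1-N)_n(1+N)_n},\qquad M_i=\sum_{n=0}^\ell n^i\tau_n .$$
We have
$$(-\ell)_n(\ell+1)_n=\Big(1+\frac n\ell\Big)(-\ell)_n(\ell)_n,\qquad(1-\ell)_n(\ell)_n=\Big(1-\frac n\ell\Big)(-\ell)_n(\ell)_n, \tag{17}$$
and likewise with $x$ in place of $\ell$. So (4) yields
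$$\phi_\ell-\phi_{\ell-1}=2M_0,\quad\phi_\ell+\phi_{\ell-1}=\frac{2M_1}\ell,\quad\psi_\ell-\psi_{\ell-1}=\frac{2M_1}x,\quad\psi_\ell+\psi_{\ell-1}=\frac{2M_2}{\ell x}.$$
The first relation follows. Next, sum the identity
$$n^2(n^2-N^2)\tau_n=\big((n-1)^2-\ell^2\big)\big((n-1)^2-x^2\big)\tau_{n-1}$$
over $1\le n\le\ell$. The terms $M_4$ cancel, leaving $(\ell^2+x^2-N^2)M_2=\ell^2x^2M_0$. This is the second relation.

**Step 3: a first-order system.** We have $b_0=N^2$, $b_N=0$, and $b_x-b_{x+1}=d_x(2\sigma(x)-1)$. Summation by parts gives
$$2Z_\ell=(-1)^\ell\big(\langle2\sigma-1,R_\ell\rangle-1\big)=2-\delta_{\ell0}-(-1)^\ell .$$
Hence $c_\ell:=Z_\ell+Z_{\ell-1}$ equals $3/2$ for $\ell=1$ and $2$ for $\ell\ge2$.

Multiply the first relation in (16) by $w_x/N^2$ and the second by $w_x/(N\ell x)$, and sum over $x$. In the second use
$$N^2(\ell^2+x^2-N^2)=\ell^2x^2-(N^2-\ell^2)(N^2-x^2).$$
The result is
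$$N(Y_\ell-Y_{\ell-1})=\ell(X_\ell+X_{\ell-1}),\qquad N(X_\ell-X_{\ell-1})=\ell(Y_\ell+Y_{\ell-1})-c_\ell\Big(\frac N\ell-\frac\ell N\Big).$$
The initial values are $Y_0=0$ and $X_0=\frac12\langle\mathcal Lg,g\rangle=\frac12h(0)$. Adding and subtracting the two equations,
$$(N\mp\ell)(X_\ell\pm Y_\ell)=(N\pm\ell)(X_{\ell-1}\pm Y_{\ell-1})-c_\ell\Big(\frac N\ell-\frac\ell N\Big).$$
For $\ell\ge2$ this says that $X_\ell+Y_\ell+\frac1N$ and $X_\ell-Y_\ell-\frac1N$ satisfy the two recurrences (2). For $\ell=1$, substituting (12) gives
$$(N-1)\big(X_1+Y_1+\tfrac1N\big)=(N+1)H_N-2N,$$
$$(N+1)\big(X_1-Y_1-\tfrac1N\big)=(N-1)H_{N-1}-2N .$$
So for $\ell\ge1$ these two sequences equal $p_\ell$ and $q_\ell$, and $2X_\ell=p_\ell+q_\ell$. With (15), this proves (14) and Theorem 1. ∎

*Example.* For $N=3$, formula (3) gives $\tilde r_1=7/48$ and $\tilde r_2=5/16$, in agreement with direct evaluation of (1).

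## 5. Proof of Theorem 2

Fix $\ell\geq1$ and consider the rational functions
$$\rho_k(z)=\prod_{i=1}^k\frac{z-i}{z+i},\qquad T_k(z)=\frac{\rho_k(z)+\rho_{k-1}(z)}k=\frac{2z\,\rho_{k-1}(z)}{k(z+k)},\qquad S=\sum_{k=1}^\ell T_k .$$
Write $\rho=\rho_\ell$, and note that $\rho_k(-z)=1/\rho_k(z)$. Cancelling factors gives $T_k(z-1)=(1-k^2/z^2)T_k(z)$. Hence $T_k(z)-T_k(z-1)=(\rho_{k-1}(z)-\rho_k(z))/z$, and so
$$S(z)-S(z-1)=\frac{1-\rho(z)}z .$$

Put $A(N)=H_N-S(N)$ for $N\ge1$, and $B(N)=H_{N-1}-S(-N)$ for $N>\ell$. For $N>\ell$ we have $p_\ell=A(N)/\rho(N)$ and $q_\ell=\rho(N)B(N)$. Taking $z=N+1$ and $z=-N$ gives
$$A(N+1)-A(N)=\frac{\rho(N+1)}{N+1},\qquad B(N+1)-B(N)=\frac1{N\rho(N)} . \tag{18}$$
Since $A(1)=0$ and $\rho(n)=0$ for $1\le n\le\ell$, we obtain $A(N)=\sum_{n=\ell+1}^N\rho(n)/n>0$ for $N>\ell$. The case $\ell=N-1$ gives a terminal value that we use later:
$$p_{N-1}=1/N. \tag{19}$$

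Let $N>\ell$, and let $\rho,\rho',\rho''$ denote the values at $N,N+1,N+2$. Then $0<\rho<\rho'<\rho''$. By (3) and (18),
$$4\tilde r_\ell(N)-4\tilde r_\ell(N+1)=(\rho'-\rho)D(N),\qquad\text{where } D(N)=\frac{A(N)}{\rho\rho'}-B(N+1).$$
Using (18) again,
$$D(N)-D(N+1)=\frac{A(N)}{\rho'}\Big(\frac1\rho-\frac1{\rho''}\Big)+\frac1{N+1}\Big(\frac1{\rho'}-\frac1{\rho''}\Big)>0 .$$
As $N\to\infty$ we have $\rho(N)=1-\lambda_\ell/N+O_\ell(N^{-2})$ and $S(\pm N)\to2H_\ell$, so $D(N)\to0$. Therefore $D(N)>0$, which proves strict monotonicity.

For the rate, rewrite (14) as
$$4\tilde r_\ell^+=\frac{(1-\rho)^2}\rho H_N+\frac{1-\rho}N+E(N),\qquad E(z)=4H_\ell-S(z)\rho(-z)-S(-z)\rho(z).$$
The rational function $E$ is even and vanishes at infinity, so $E(N)=O_\ell(N^{-2})$. Hence $4\tilde r_\ell^+=\lambda_\ell^2N^{-2}\log N+O_\ell(N^{-2})$. ∎

## 6. Proof of Theorem 3

We use the inequalities
$$0<H_n-\gamma-\log\big(n+\tfrac12\big)<\frac1{24n^2},\qquad 0<2\gamma+2\log n-H_n-H_{n-1}<\frac1{6n^2}, \tag{20}$$
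valid for $n\ge1$. The first is due to DeTemple [D], and the second is the usual Euler–Maclaurin estimate. Together with (3) they give
$$4\tilde r_\ell=2\log\frac{e(\ell+\frac12)}N+p_\ell+q_\ell+\theta,\qquad0<\theta<\frac1{4\ell^2}. \tag{21}$$
In this section $t=\lambda_\ell/N$.

**Lemma 7.** For $0\le\ell<N$, we have $\dfrac1{1+t}\le p_\ell\le\dfrac N{(\ell+1)^2}$.

*Proof.* Both bounds are equalities at $\ell=N-1$, by (19). We use downward induction in $(N+\ell)p_{\ell-1}=(N-\ell)p_\ell+2N/\ell$. The two induction steps are the inequalities
$$\frac{N+\ell}{N+\lambda_{\ell-1}}-\frac{N-\ell}{N+\lambda_\ell}=\frac2\ell\cdot\frac{(N+\ell^2)^2-N^2}{(N+\ell^2)^2-\ell^2}\le\frac2\ell\le\frac{N+\ell}{\ell^2}-\frac{N-\ell}{(\ell+1)^2}.\qquad∎$$

**Lemma 8.** If $t\ge\frac32$, then $-q_\ell\ge\dfrac1t$. If $t\ge3$, then $-q_\ell\le\dfrac1t+\dfrac5{2t^2}$.

*Proof.* Since $t\le\ell$, we have $\ell\ge2$. For $0\le n\le\ell$ put
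$$\pi_n=\pi_n(\ell)=\frac{(-\ell)_n(\ell+1)_n}{n!\,(1-N)_n}=\frac1{n!}\prod_{i=0}^{n-1}\frac{\lambda_\ell-\lambda_i}{N-1-i}>0 .$$
Apply the Chu–Vandermonde formula ${}_2F_1(-m,b;c;1)=(c-b)_m/(c)_m$ with $(m,b,c)=(\ell+i,\ \ell+1-i,\ 1-N-i)$ for $i=0,1,2$. After shifting the summation index by $i$, this gives
$$\sum_{n=0}^\ell\pi_n=\frac1{\rho_\ell},\qquad\sum_{n=0}^\ell\frac{\pi_n}{n+1}=\frac{\rho_\ell^{-1}-1}t,\qquad
\sum_{n=0}^\ell\frac{\pi_n}{(n+1)(n+2)}\le\frac{N(N-1)}{\rho_\ell\,\lambda_\ell(\lambda_\ell-2)}. \tag{22}$$
For the last inequality we added back the first two terms of the series, which are positive.

By (17), $\big(\pi_n(k)-\pi_n(k-1)\big)/n=\big(\pi_n(k)+\pi_n(k-1)\big)/k$ for $1\le n\le k$, where $\pi_k(k-1)=0$. The first formula in (22) holds for every index in $I$. Summing over $1\le n\le k\le\ell$ therefore gives
$$\sum_{n=1}^\ell\frac{\pi_n}n=\sum_{k=1}^\ell\frac{\rho_k^{-1}+\rho_{k-1}^{-1}-2}k .$$
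Put $\kappa=2H_\ell-H_{N-1}$. The definition of $q_\ell$ and the second formula in (22) now give
$$-q_\ell=\frac1t+\rho_\ell\Big(\kappa-1-\frac1t+\sum_{n=1}^\ell\frac{\pi_n}{n(n+1)}\Big). \tag{23}$$

*Lower bound.* By (20), $\kappa>\gamma+\log t$. Also $u:=\pi_1=\lambda_\ell/(N-1)>t$. So the bracket in (23) exceeds $\gamma+\log t-1-1/t+t/2$. This function is increasing, and it exceeds $0.06$ at $t=3/2$.

*Upper bound.* Let $t\ge3$, so that $\ell\ge3$ and $u>3$. Then $\frac{\lambda_\ell-2}{N-2}\ge u$ and $\frac{\lambda_\ell-6}{N-3}\ge u$. Hence $\pi_2+\pi_3\ge u^2/2+u^3/6\ge u^2$. By (20),
$$\kappa<\gamma+\frac1{12\ell^2}+\log\frac{\lambda_\ell+1/4}{N-1/2}<0.6+\log u<0.7+\frac u3 .$$
The difference
$$\frac1{n(n+1)}-\frac{5/2}{(n+1)(n+2)}=\frac{4-3n}{2n(n+1)(n+2)}$$
equals $\frac1{12},-\frac1{24},-\frac1{24}$ for $n=1,2,3$, and is negative for larger $n$. So the bracket in (23) is at most
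$$\frac52\sum_{n=0}^\ell\frac{\pi_n}{(n+1)(n+2)}+\Big(0.7+\frac u3-1-\frac54+\frac u{12}-\frac{u^2}{24}\Big).$$
The quadratic in parentheses has maximum $-1.55+25/24<0$. Finally, $\frac{N(N-1)}{\lambda_\ell(\lambda_\ell-2)}\le t^{-2}$ because $t\ge2$. The upper bound follows from (22). ∎

We need six small cases. The entries below are rational numbers computed from (2) and (3), rounded to three decimals. The signs agree with the table in [LMP].

| $(\ell,N)$ | $(2,7)$ | $(3,10)$ | $(2,4)$ | $(3,6)$ | $(4,9)$ | $(5,12)$ |
|---|---|---|---|---|---|---|
| $p_\ell$ | 0.623 | 0.508 | 0.417 | 0.347 | 0.324 | 0.298 |
| $q_\ell$ | −0.729 | −0.783 | −0.833 | −0.708 | −0.650 | −0.590 |
| $4\tilde r_\ell$ | −0.149 | −0.366 | 0.667 | 0.572 | 0.294 | 0.152 |

**Negativity.** By Theorem 2 it suffices to treat $N=\lceil e(\ell+\frac12)\rceil$. The cases $\ell=2,3$ are in the table. For $\ell=4$ we have $t=20/13>3/2$. For $\ell\ge5$ we have $N<e(\ell+1)$, so $t>\ell/e>3/2$. For all $\ell\geq4$, therefore, (21) and the two lemmas give
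$$4\tilde r_\ell<\frac N{(\ell+1)^2}-\frac N{\ell(\ell+1)}+\frac1{4\ell^2}=\frac1{4\ell^2}-\frac N{\ell(\ell+1)^2}<0 .$$

**Positivity.** When $t\ge3$, (21) and the two lemmas give
$$4\tilde r_\ell>2\log\frac{e(\ell+\frac12)}N-\frac7{2t^2}. \tag{24}$$

First suppose that $\ell+\frac12\ge N/e+1$. By Theorem 2 it suffices to treat $N=\lfloor e(\ell-\frac12)\rfloor$.

* The cases $2\le\ell\le5$ are in the table.
* For $\ell=6,7,8,9$ we have $N=14,17,20,23$ and $t\ge3$. The right side of (24) exceeds $0.465-0.389$, $\ 0.363-0.323$, $\ 0.288-0.271$ and $0.231-0.229$, respectively.
* For $\ell\ge10$ we have $t>(\ell+\frac32)/e>3$. Since $\log\frac{\ell+1/2}{\ell-1/2}>\frac1\ell$, the right side of (24) exceeds $\frac2\ell-\frac{7e^2}{2(\ell+3/2)^2}$. This is positive because $(\ell+\frac32)^2/\ell>13>7e^2/4$.

Now suppose that $N>36$ and $\ell+\frac12\ge N/e+36/N$. Then $\lambda_\ell=(\ell+\frac12)^2-\frac14>(N^2+190)/e^2$. Hence $t>3$ and $t^{-2}<e^4/(N^2+190)$. Using $\log(1+v)\ge v/(1+v)$ in (24),
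$$4\tilde r_\ell>\frac{72e}{N^2+36e}-\frac{7e^4/2}{N^2+190}>0,$$
because $72e>195>7e^4/2$ and $36e<190$. ∎

## 7. Proofs of Theorem 4 and Corollary 5

The recurrences (2) are discretizations of two linear differential equations on the grid $t_\ell=\lambda_\ell/N$. The step size is $\eta_\ell=t_\ell-t_{\ell-1}=2\ell/N<2$. All implied constants in this section are absolute.

**The differential equations.** In terms of the standard exponential integrals, put
$$F^+(t)=\gamma+\log t+e^tE_1(t),\qquad F^-(t)=\gamma+\log t-e^{-t}\operatorname{Ei}(t).$$
These functions extend continuously by $F^\pm(0)=0$, and they satisfy
$$(F^\pm)'=\pm(F^\pm-\gamma-\log t). \tag{25}$$
The functions $te^tE_1(t)$ and $te^{-t}\operatorname{Ei}(t)$ tend to $0$ as $t\to0$, and equal $1+O(1/t)$ as $t\to\infty$. It follows that $(F^\pm)''(t)=O(1/t)$ on $(0,\infty)$.

The classical formula [GR, 3.723.1]
$$\int_0^\infty\frac{\sin ty}{1+y^2}\,dy=\frac12\big(e^tE_1(t)+e^{-t}\operatorname{Ei}(t)\big)$$
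gives, after integration in $t$, $\Phi=\frac12(F^++F^-)$. In particular $\Phi(t)=\gamma+\log t+O(t^{-2})$ as $t\to\infty$.

**The discrete equations.** Let $\bar H=\frac12(H_N+H_{N-1})$, and put
$$f_\ell^+=p_\ell+2H_\ell-\bar H,\qquad f_\ell^-=q_\ell+2H_\ell-\bar H .$$
By (14), $4\tilde r_\ell^+=f_\ell^++f_\ell^-$. So it suffices to show that $\varepsilon_\ell^\pm:=f_\ell^\pm-F^\pm(t_\ell)$ is $O(1/N)$. The recurrences (2) become
$$f_\ell^\pm-f_{\ell-1}^\pm=\pm\eta_\ell\Big(\frac{f_\ell^\pm+f_{\ell-1}^\pm}2-(H_\ell+H_{\ell-1}-\bar H)\Big). \tag{26}$$

**Local error.** Integrate (25) over $[t_{\ell-1},t_\ell]=\frac{\ell^2}N\big[1-\frac1\ell,1+\frac1\ell\big]$. The mean of $\gamma+\log t$ on this interval is
$$\gamma+\log\frac{\ell^2}N-\frac1{6\ell^2}+O(\ell^{-4})=H_\ell+H_{\ell-1}-\bar H+O(\ell^{-4}+N^{-2}),$$
by the Euler–Maclaurin expansion of the harmonic numbers. The error of the trapezoidal rule for $\int F^\pm$ is at most a constant times
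$$\int_{t_{\ell-1}}^{t_\ell}\frac{(t-t_{\ell-1})(t_\ell-t)}t\,dt\le\frac{\eta_\ell^3}{2t_\ell}\le\frac{2\eta_\ell}N .$$
Both estimates include the case $\ell=1$. Subtracting from (26), we obtain an absolute constant $C$ such that
$$\Big|\Big(1\mp\frac{\eta_\ell}2\Big)\varepsilon_\ell^\pm-\Big(1\pm\frac{\eta_\ell}2\Big)\varepsilon_{\ell-1}^\pm\Big|\le\frac CN\big(\eta_\ell+\ell^{-3}\big). \tag{27}$$

**Global error.** We have $\varepsilon_0^-=-1/(2N)$. By (19) and $t_{N-1}=N-1$, we also have $\varepsilon_{N-1}^+=O(1/N)$. Enlarge $C$ so that both are at most $C/N$ in absolute value.

Let $K\ge C/N$. Since $0<\eta_\ell<2$, (27) gives the implications
$$|\varepsilon_{\ell-1}^-|\le K\ \Rightarrow\ |\varepsilon_\ell^-|\le K+\frac C{N\ell^3},\qquad
|\varepsilon_\ell^+|\le K\ \Rightarrow\ |\varepsilon_{\ell-1}^+|\le K+\frac C{N\ell^3}.$$
Upward induction for $\varepsilon^-$ and downward induction for $\varepsilon^+$ give $|\varepsilon_\ell^\pm|\le C(1+\zeta(3))/N$ for all $\ell\in I$. This proves Theorem 4. ∎

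*Proof of Corollary 5.* Part 1 holds because $\Phi$ is continuous on $[0,\infty)$, vanishes only at $0$, and tends to infinity.

Part 2 follows from $\Phi(t)=\gamma+\log t+o(1)$ and $H_\ell=\gamma+\log\ell+o(1)$.

For part 3, give $\ell$ the probability $d_\ell/(N^2-1)$. Then $(\ell/N)^2$ converges in law to a uniform variable on $[0,1]$, whose negative logarithm is exponential with mean $1$. Now apply part 2. The limit law is continuous, and $\mathbb P(\xi>2)=e^{-2}$.

For part 4, put $\Psi(t)=\Phi(t)-\frac12\log t$. Since $H_\ell=\gamma+\frac12\log\lambda_\ell+O(\ell^{-2})$, Theorem 4 gives
$$2\tilde r_\ell=-\tfrac12\log N+1-\gamma+\Psi(t_\ell)+O(\ell^{-2}+N^{-1}).$$
The smooth function $\Psi$ tends to $+\infty$ at both ends of $(0,\infty)$. So for any minimizing $\ell$, the point $t_\ell$ stays in a fixed compact subinterval. On such an interval $\ell^{-2}=O(1/N)$ and the grid spacing is $O(N^{-1/2})$. Since $\Psi'$ vanishes at a minimum point, the minimum of $\Psi$ over the grid is $\min\Psi+O(1/N)$. ∎

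**Remark.** By [LMP, Theorem 2], the Ricci eigenvalues of the quotient of $SU(N)$ by rigid rotations are $r_\ell(N)+3/\lambda_\ell$ for $2\le\ell<N$. So Theorem 1 gives these in closed form as well, and Theorem 4 and Corollary 5 hold unchanged for the quotient.
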